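\documentclass[a4paper,10pt]{article}
\usepackage{geometry,times,amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\trim}{\mathrm{trim}}

\begin{document}

\title{Determining the sampling rate of structured compressed sensing problems through coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
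\maketitle

\begin{abstract}
Existing recovery guarantees for structured sparsity and coherent measurements ask for more samples than least squares needs when the support is known, unless further assumptions are made. This paper shows that the sampling rate of least squares is always enough, with a single logarithm of the problem size. The result holds for every pair of orthonormal bases, every family of admissible supports and every fixed signal, and the error is within a constant of the best approximation error. For sparsity in levels it removes the relative sparsities and all dependence on the number of levels. One further logarithm gives the restricted isometry property in the same generality. Matching lower bounds are proved for multidimensional Fourier sampling. For $s\le N^{1-\gamma}$, stable $s$-term recovery takes of order $s\log^2N$ samples with separable wavelets and $s\log^{d+1}N$ with tensor wavelets. For images with approximately sparse gradient the order is $s\log^2N$ in two dimensions and $s\log N$ in higher dimensions.
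\end{abstract}

\section{Introduction}

In its original form \cite{CRT,Donoho}, compressed sensing deals with vectors whose $s$ significant entries may lie anywhere, and with measurements that are uniformly incoherent. Imaging problems rarely fit this description. Low Fourier frequencies are strongly correlated with coarse wavelets, and the significant coefficients of an image follow patterns, such as sparsity in levels \cite{AHPR} or tree structure \cite{BCDH}. The sampling density then has to be adapted both to the bases and to the patterns that are expected.

There is a natural target for such a density. If an oracle revealed the support of the signal, one could use weighted least squares. It would then suffice to sample each row of the measurement matrix at a rate equal to its energy on that support, times a logarithm \cite{CM}. The problem considered here is whether a sampling scheme that meets this \emph{oracle rate} for every admissible support still allows stable recovery once the oracle is taken away.

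For unstructured sparsity and bounded rows there is an extensive theory, see for example \cite{CP,NSW,BIK}. In the structured case all the results that we know of lose something. The multilevel theory of Adcock, Hansen, Poon \& Roman \cite{AHPR} uses enlarged local coherences. It also imposes a second condition, on `relative sparsities', which measure interference between levels and have been regarded as a necessary part of such estimates \cite{PoonFrames}. Li \& Adcock \cite{LA} avoid both features, but pay a factor equal to the number of levels, together with four logarithms. Boyer, Bigot \& Weiss \cite{BBW} treat arbitrary supports through quantities larger than the oracle's. Adcock, Boyer \& Brugiapaglia \cite{ABB} make the oracle rate an explicit goal, and obtain bounds of this type under the assumption that the signs of the signal are random. The oracle density is also an instance of the generalized Christoffel function of \cite{ACD}. However, a union bound over supports multiplies it by the logarithm of their number, which can be as large as $s\log(N/s)$.

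Also related is the work of Jones, Adcock \& Hansen \cite{JAH} on multidimensional coherence. Like Krahmer \& Ward \cite{KW}, they examine the measurement matrix one row at a time, maximizing over the reconstruction basis. They obtain sharp bounds from the fact that all wavelets in a subband have the same Fourier modulus, which is concentrated in a dyadic region. After the best ordering of the frequencies, the coherence of the $n$th row decays like $n^{-1}$ for separable wavelets and like $n^{-1}\log^{d-1}n$ for tensor wavelets.

This paper takes a similar row-by-row maximum over admissible supports, and shows that the resulting quantity is all that a recovery guarantee needs. This answers the question above positively, for every pair of bases and every family of supports. The subband structure used in \cite{JAH} then lets us both sum these coherences and prove matching lower bounds. In this way we determine the number of Fourier samples needed for wavelet sparsity and for gradient sparsity, including all logarithmic factors.

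Two features of the main result should be kept in mind. First, it holds with high probability for each fixed signal. This is unavoidable, since an error bound of this strength cannot hold for all signals at once under substantial subsampling \cite{CDD}. Second, it is a statement about the number of samples. Its decoder searches over supports, and we make no claim about $\ell^1$ minimization. A fast decoder, which costs one more logarithmic factor, is given in Section \ref{fast}.

\subsection{Setup \& Key Concepts: Models, Coherence \& Sampling Schemes}

Let $\cH$ be a separable complex Hilbert space with an orthonormal sampling basis $B_1=(\rho(n))_n$, and let $B_2=(\tau(t))_{t=1}^N$ be an orthonormal system in $\cH$. We put
\[
Vz:=\sum_{t=1}^N z_t\tau(t),\qquad U_{n,t}:=\langle\tau(t),\rho(n)\rangle ,
\]
so that $V$ and $U$ are isometries defined on $\bbC^N$. Hilbert space norms are written $\|\cdot\|$, and $z_T$ is the vector $z$ with its entries outside $T$ set to zero. Logarithms are natural.

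\begin{definition}[Sparsity Model]
A `model' is any family $\cS$ of subsets of $\{1,\dots,N\}$, not all empty. We let $\Sigma_\cS$ be the set of vectors supported in some $S\in\cS$, and $\cD$ the set of unit vectors supported in some union $S\cup S'$ with $S,S'\in\cS$. The best approximation error of $f\in\cH$ is
\[
\sigma_\cS(f):=\min_{z\in\Sigma_\cS}\|f-Vz\| .
\]
\end{definition}

\begin{definition}[Model Coherence]
The `coherence of row $n$ with $\cS$' and the `total coherence' are
\[
\mu_\cS(n):=\max_{S\in\cS}\sum_{t\in S}|U_{n,t}|^2,\qquad \Lambda_\cS:=\sum_n\mu_\cS(n).
\]
\end{definition}

If $\cS$ consists of the singletons, $\mu_\cS(n)$ is the row coherence of \cite{JAH}. If $\cS$ consists of one set, it is the row energy used by oracle least squares. We always have $\max_{S\in\cS}|S|\le\Lambda_\cS\le N$.

\begin{definition}[Sampling Scheme]
A `sampling scheme' is a list of independent random row indices $n_1,\dots,n_m$, not necessarily identically distributed. Its `intensity' is $q(n):=\sum_i\bbP(n_i=n)$. The scaled rows and samples are
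\[
a_i:=q(n_i)^{-1/2}(U_{n_i,t})_{t=1}^N,\qquad y_i:=q(n_i)^{-1/2}\langle f,\rho(n_i)\rangle .
\]
We write $a_iz=\sum_ta_{i,t}z_t$, and $A$ for the matrix with rows $a_i$.
\end{definition}

For lower bounds we allow any nonadaptive choice of samples and any decoder:

\begin{definition}[Sample Complexity]\label{complexity}
A `method' draws a random seed $\zeta$, independently of $f$, and chooses a finite set $\Omega=\Omega(\zeta)\subset B_1$. It returns $\tilde f$, a measurable function of $\zeta$ and $(\langle f,g\rangle)_{g\in\Omega}$. Given $\cE:\cH\to[0,\infty)$ and $K\ge1$, the method is `$(\cE,K)$-accurate' if
\[
\bbP\big(\|f-\tilde f\|\le K\cdot\cE(f)\big)\ge2/3,\qquad\forall f\in\cH .
\]
The infimum of $\bbE|\Omega|$ over these methods is denoted by $m^*(\cE,K)$.
\end{definition}

\section{Main Results}

The results fall into two groups. The first gives sufficient sampling rates for arbitrary bases, and the second identifies the sample complexity of specific Fourier problems.

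\subsubsection{General Sparsity Models}

\begin{theorem}\label{oracle}
There are universal constants $C_0,C_1$ with the following property. Let $\cS$ be any model, let $0<\epsilon\le1/3$, and suppose that a sampling scheme satisfies
\begin{equation}\label{oraclerate}
q(n)\ge C_0\cdot\mu_\cS(n)\cdot\log(Nm/\epsilon),\qquad\forall n .
\end{equation}
Then for each $f\in\cH$ the following holds with probability at least $1-\epsilon$. For every $e\in\bbC^m$, the decoder of Definition \ref{decoder}, applied to $y+e$, returns $\tilde x\in\Sigma_\cS$ with
\[
\|f-V\tilde x\|\le17\,\sigma_\cS(f)+12\,\|e\| .
\]
In particular, it is enough to take $m=\lceil C_1\Lambda_\cS\log(N/\epsilon)\rceil$ independent draws from the distribution $\mu_\cS/\Lambda_\cS$.
\end{theorem}

The decoder needs no knowledge of $\sigma_\cS(f)$ or $\|e\|$. The same proof gives a uniform statement at the price of a second logarithm.

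\begin{theorem}\label{rip}
For each $\eta\in(0,1)$ there is a constant $C(\eta)$ such that, for any model $\cS$ and $0<\epsilon\le1/3$, the condition
\[
q(n)\ge C(\eta)\cdot\mu_\cS(n)\cdot\big(\log(3N)\log(8m)+\log(1/\epsilon)\big),\qquad\forall n,
\]
implies that $\sup_{h\in\cD}\big|\|Ah\|^2-1\big|\le\eta$ with probability at least $1-\epsilon$.
\end{theorem}

Two logarithms are needed here in general, as randomly subsampled Walsh matrices with $s\approx\sqrt N$ show \cite{BLLMR}. For unstructured sparsity and matrices with entries of constant modulus, a bound of this kind is due to Burstein, Iosevich \& Krause \cite{BIK}. We build on their method.

\subsubsection{Sparsity in Levels}

Let $U\in\bbC^{N\times N}$ be unitary. Split its rows at $0=N_0<\dots<N_r=N$ and its columns at $0=M_0<\dots<M_r=N$, and let $\mu_{k,l}$ be the largest value of $|U_{n,t}|^2$ in the $(k,l)$th block. Let $\Sigma_{\mathbf s,\mathbf M}$ be the set of vectors with at most $s_l\le M_l-M_{l-1}$ nonzero entries in the $l$th column level, for each $l$. A multilevel scheme \cite{AHPR} picks a uniformly random set of $m_k$ rows from the $k$th row level, independently for each $k$.

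\begin{corollary}\label{levels}
Let $0<\epsilon\le1/3$ and suppose that
\begin{equation}\label{levelrate}
\frac{m_k}{N_k-N_{k-1}}\ge\min\Big(1,\ C_1\Big(\sum_{l=1}^r\mu_{k,l}\,s_l\Big)\log(N/\epsilon)\Big),\qquad k=1,\dots,r .
\end{equation}
Then from the sampled entries of $Ux$ one can compute $\tilde x$ such that, for each $x\in\bbC^N$, with probability at least $1-\epsilon$,
\[
\|x-\tilde x\|\le17\min_{z\in\Sigma_{\mathbf s,\mathbf M}}\|x-z\| .
\]
\end{corollary}

In \cite{AHPR}, which concerns $\ell^1$ minimization, $\mu_{k,l}$ is replaced by the larger number $(\mu_{k,l}\max_{l'}\mu_{k,l'})^{1/2}$. The relative sparsity condition is imposed as well, and the approximation error is measured in $\ell^1$. For the restricted isometry property in levels, the factor multiplying $\sum_l\mu_{k,l}s_l$ in \cite{LA} is of order $r\log^2(2s)\log(2m)\log(2N)+\log(1/\epsilon)$, where $s=\sum_ls_l$. At fixed distortion, Theorem \ref{rip} deletes $r\log^2(2s)$ from it.

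\subsubsection{Fourier to Wavelets}

Let $B_1$ be the Fourier basis of $L^2([0,1]^d)$. Let $B_2$ consist of the $N=2^{dJ}$ periodized Daubechies wavelets of scales below $J$, either separable or tensor; Haar wavelets are allowed. These split into subbands $W_1,\dots,W_r$ (see Section \ref{wavelets}). Call a model `symmetric' if it is invariant under all permutations that preserve each subband.

\begin{theorem}\label{waveletthm}
Let $K\ge17$, let $\cS$ be symmetric and put $s_l:=\max_{S\in\cS}|S\cap W_l|$. Then
\begin{equation}\label{waveletbounds}
c\sum_{l:\,s_l>0}s_l\log\frac{\mathrm e|W_l|}{s_l}\ \le\ m^*(\sigma_\cS,K)\ \le\ C\sum_ls_l\log(3N),
\end{equation}
where $C$ is universal and $c>0$ depends only on $d$, $K$ and the wavelet. Consequently, for fixed $\gamma\in(0,1)$ and all large $N$, the following hold with constants independent of $s$ and $N$.
\begin{itemize}
\item[(i)] If the subbands with $s_l\le N^{-\gamma}|W_l|$ account for at least half of $s:=\sum_ls_l$, then $m^*\approx s\log N$.
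\item[(ii)] If $\cS$ consists of all sets of size $s$, where $1\le s\le N^{1-\gamma}$, then
\[
m^*\approx s\log^2N\quad\text{(separable)},\qquad m^*\approx s\log^{d+1}N\quad\text{(tensor)} .
\]
\end{itemize}
\end{theorem}

The factors $\log N$ and $\log^dN$ separating (ii) from (i) are the partial sums of the two decay rates found in \cite{JAH}. They are therefore exactly the cost of not knowing how the sparsity is distributed among the subbands, whatever sampling pattern and decoder are used. For two-dimensional separable Haar wavelets, \cite{KW} gives a uniform guarantee, with $\ell^1$ approximation error, from $s\log^3s\log^2N$ samples.

\subsubsection{Fourier to Sparse Gradients}

Let $d\ge2$, $L=2^J$ and $N=L^d$. Let $\cH$ be the space of images $f:\bbZ_L^d\to\bbC$, with the discrete Fourier basis as $B_1$. The gradient $\nabla f$ is the list of all periodic differences $\nabla_if(x)=f(x+e_i)-f(x)$. Writing $\sigma_s(\cdot)_p$ for the error of best $s$-term approximation in $\ell^p$, the usual benchmark for total variation methods is
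\[
\cE_s(f):=s^{-1/2}\sigma_s(\nabla f)_1 .
\]

\begin{theorem}\label{tvthm}
There is a constant $K_0(d)$ such that, for $K\ge K_0(d)$ and $\gamma\in(0,1)$,
\[
m^*(\cE_s,K)\approx\begin{cases}s\log^2N,&d=2,\\ s\log N,&d\ge3,\end{cases}\qquad s_0\le s\le N^{1-\gamma}.
\]
Here $s_0$ and the implied constants depend only on $d,K,\gamma$.
\end{theorem}

Total variation minimization is known to meet this benchmark, uniformly in $f$, with $s\log^3s\log^5N$ samples when $d=2$ \cite{KW}, and with $s\log^2s\log^4N$ samples for all $d\ge2$ \cite{ADX}. Poon \cite{PoonTV} uses $s\log N$ samples for a fixed two-dimensional image, with additional logarithms in the error. Theorem \ref{tvthm} shows that some loss in the error is inevitable at that sampling rate.

\subsection{Outline of the Paper}

Section \ref{tools} collects some standard inequalities and constructs predictors for sparse vectors. These are used in Section \ref{general} to prove Theorems \ref{oracle} and \ref{rip} and Corollary \ref{levels}. Section \ref{limits} gives a general lower bound. It is applied to wavelets in Section \ref{wavelets} and to gradients in Section \ref{gradients}. Section \ref{fast} treats fast decoding and sampling in blocks.

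\section{Tools: Probability Estimates \& Predictors}\label{tools}

We use the following published inequalities.

\begin{lemma}\label{standard}
1). Let $X_i$ be independent positive semidefinite matrices of size at most $N$, with $\|X_i\|\le b$ and $\sum_i\bbE X_i=I$. Then $\bbE\|\sum_iX_i\|\le\mathrm e-1+b\log N$.

2). Let $G_1,\dots,G_m$ be independent random functions from a countable set to $[0,b]$, with $\sum_i\bbE G_i(h)\le1$ for all $h$. For either choice of sign let $Z=\sup_h\pm\sum_i(G_i(h)-\bbE G_i(h))$. Then, with independent random signs $\xi_i$,
\[
\bbE Z\le2\,\bbE\sup_h\sum_i\xi_iG_i(h),\qquad
\bbP(Z\ge\bbE Z+x)\le\exp\Big(-\frac{x^2}{b(2+4\bbE Z+3x)}\Big),\quad x>0 .
\]
\end{lemma}
\begin{proof}
Part 1) is in \cite[Thm.~5.1.1]{Tropp}. In part 2), the first bound is the usual symmetrization inequality. The second is Talagrand's inequality in the form of \cite[Thm.~1.1]{KR}, since $\sum_i\operatorname{Var}G_i(h)\le b$.
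\end{proof}

Our suprema are of continuous functions on a compact subset of $\bbC^N$, so countability is no restriction. Columns that belong to no member of $\cS$ can be deleted, and so in the proofs of the upper bounds we assume that $\cS$ covers $\{1,\dots,N\}$. For the rest of this section $a_1,\dots,a_m$ are fixed rows with
\begin{equation}\label{rowbound}
\sum_{t\in S}|a_{i,t}|^2\le\beta,\qquad\forall S\in\cS,\quad i=1,\dots,m .
\end{equation}

\begin{definition}[Predictor]
A `query' is a pair $(i,\alpha)$ with $1\le i\le m$ and $\alpha>0$. A `predictor' is a rule which produces a guess $u\in\bbC^N$ from the previous queries and answers alone. For a target $z\in\bbC^N$, the `answer' to the query is $0$ if $|a_i(z-u)|\le\alpha$. Otherwise the query is a `mistake', and the answer is the first $\omega\in\{1,\ri,-1,-\ri\}$ with $\re\,\omega a_i(z-u)\ge\alpha/\sqrt2$. The `loss' on a sequence of queries is the sum of $\alpha^2$ over the mistakes.
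\end{definition}

The second part of the next lemma is the reason why the size of the model plays no role in our results. Its potential is a substitute, adapted to $\cS$, for the squared $\ell^p$ norm with $p-1\approx1/\log N$ that is familiar from mirror descent \cite{NY}.

\begin{lemma}\label{predictor}
1). For each $T\in\cS$ there is a predictor whose loss is at most $2\beta$, for every sequence of queries and every target of norm at most one supported in $T$.

2). There is a predictor whose loss is at most $33\beta\log(3N)$, for every sequence of queries and every target in $\cD$.
\end{lemma}
\begin{proof}
We begin with part 2). Put $\theta:=1-1/\log(3N)\in(0,1)$ and
\[
P:=N^{-1}\mathbf 1+\operatorname{conv}\{\mathbf 1_{S\cup S'}:S,S'\in\cS\},\qquad
F(u,w):=\sum_{t=1}^N\frac{|u_t|^2}{w_t^\theta},\quad\|u\|\le1,\ w\in P .
\]
For $w\in P$ we have $w_t\ge1/N$, and hence $w_t^\theta\le\mathrm e\,w_t$. As $\cS$ covers all columns, (\ref{rowbound}) gives $|a_{i,t}|^2\le\beta$ for all $t$. Therefore
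\begin{equation}\label{dualbound}
\sum_tw_t^\theta|a_{i,t}|^2\le\mathrm e\,(\beta+2\beta)=3\mathrm e\beta .
\end{equation}
Differentiate twice along a segment with velocity $(\dot u,\dot w)$. With $b_t:=|u_t||\dot w_t|/w_t$,
\[
\Big(\frac{|u_t|^2}{w_t^\theta}\Big)''\ge\frac{2|\dot u_t|^2-4\theta|\dot u_t|b_t+\theta(\theta+1)b_t^2}{w_t^\theta}
\ge\frac{2(1-\theta)}{1+\theta}\cdot\frac{|\dot u_t|^2}{w_t^\theta},
\]
where the last step minimizes over $b_t$. Summing over $t$, and using Cauchy--Schwarz with (\ref{dualbound}), we get
\begin{equation}\label{convex}
F''\ge(1-\theta)\sum_t\frac{|\dot u_t|^2}{w_t^\theta}\ge\frac{|a_i\dot u|^2}{3\mathrm e\beta\log(3N)},\qquad i=1,\dots,m .
\end{equation}

The predictor keeps a compact convex set of pairs $(u,w)$, initially the whole domain of $F$. It selects a minimizer $(u^0,w^0)$ of $F$ on this set, by a fixed rule, and guesses $u^0$. After a mistake $(i,\alpha)$ with answer $\omega$ it adds the constraint
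\[
\re\,\omega a_i(u-u^0)\ge\alpha/\sqrt2 .
\]
If the target $z$ is supported in $S\cup S'$, the pair $(z,N^{-1}\mathbf 1+\mathbf 1_{S\cup S'})$ satisfies every constraint and has $F\le1$. So the minimum always lies in $[0,1]$.

Consider the segment, parametrized by $[0,1]$, from the minimizer before a mistake to the minimizer after it. It lies in the old set, so $F'(0)\ge0$. The new constraint gives $|a_i\dot u|^2\ge\alpha^2/2$. By (\ref{convex}) and Taylor's theorem, the minimum rises by at least $\alpha^2/(12\mathrm e\beta\log(3N))$. Since $12\mathrm e<33$, part 2) follows.

For part 1), use the same rule with $F(u)=\|u\|^2$ on the unit ball of vectors supported in $T$. Now $F''=2\|\dot u\|^2\ge2|a_i\dot u|^2/\beta$, and each mistake raises the minimum by at least $\alpha^2/(2\beta)$.
\end{proof}

\section{General Sparsity Models: Proof of Theorem \ref{oracle} and Theorem \ref{rip}}\label{general}

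At the rate (\ref{oraclerate}), some vectors in $\cD$ may lie in the kernel of $A$ \cite{BLLMR}. We show that, with high probability, none of them has half of its energy on a support $T$ fixed in advance. For this we truncate the measurements of $h$ by those of $h_T$, setting
\[
G_i^T(h):=\min(|a_ih_T|,|a_ih|)^2,\qquad\Theta_T:=\sup_{h\in\cD}\sum_i|a_ih_T|^2 .
\]

\subsection{General Estimates}

The idea of recording a predictor's mistakes over decreasing amplitudes, with one budget shared by all amplitudes, comes from \cite{BIK}. Here two predictors are run together. The first locates the large values of $a_ih_T$, and the second is consulted only at those locations. For $T\in\cS$, this makes the two logarithms below add instead of multiply.

\begin{proposition}\label{signs}
Let $a_1,\dots,a_m$ be fixed and satisfy (\ref{rowbound}). Suppose that either $T\in\cS$ and $\Gamma:=1$, or $T=\{1,\dots,N\}$ and $\Gamma:=\log(3N)$. Then for $0<\delta\le1/2$,
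\[
\bbE\sup_{h\in\cD}\sum_i\xi_iG_i^T(h)\le600\,\delta\,\Theta_T+C_\delta\,\beta\big(\log(3N)+\Gamma\log(8m)\big),
\]
where $C_\delta$ depends only on $\delta$.
\end{proposition}
\begin{proof}
Write $Q:=\beta(\log(3N)+\Gamma\log(8m))$ and $\lambda_j:=2^{-j}\sqrt\beta$, and fix $j_*$ with $4^{j_*}\ge m$. The value of $C_\delta$ may change from line to line.

\textbf{Rounding:} Let $h\in\cD$. Lemma \ref{predictor} supplies a first predictor for the target $h_T$, with loss at most $33\beta\Gamma$, and a second one for the target $h$, with loss at most $33\beta\log(3N)$. Neither rule depends on $h$. Denote their current guesses by $u$ and $u'$.

Start from $R_0:=\{1,\dots,m\}$. At stage $j=0,\dots,j_*$, go through $i\in R_j$ in increasing order and put the query $(i,\delta\lambda_j)$ to the first predictor.
\begin{itemize}
\item[(a)] If it is a mistake, discard $i$.
\item[(b)] If it is not a mistake and $|a_iu|\le\lambda_j$, place $i$ in $R_{j+1}$.
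\item[(c)] Otherwise place $i$ in $E_j$ and put the same query to the second predictor. If this is a mistake, discard $i$. If not, set $g_i:=\min(|a_iu|,|a_iu'|)^2$.
\end{itemize}
Set $g_i:=0$ for discarded indices and for $i\in R_{j_*+1}$.

For every $j\le j_*+1$ and $i\in R_j$ we have $|a_ih_T|\le3\lambda_j$. This follows from (\ref{rowbound}) when $j=0$, and from (b) otherwise. The sets $E_j$ are disjoint, and $|a_ih_T|\ge\lambda_j/2$ on $E_j$. If $b_j$ and $c_j$ count the mistakes of the two predictors at stage $j$, we therefore have
\begin{equation}\label{budgets}
\sum_j\lambda_j^2|E_j|\le4\Theta_T,\qquad\sum_j\lambda_j^2b_j\le\frac{33\beta\Gamma}{\delta^2},\qquad\sum_j\lambda_j^2c_j\le\frac{33\beta\log(3N)}{\delta^2}.
\end{equation}
For $i\in E_j$ we have $0\le g_i\le16\lambda_j^2$. If such an $i$ is not discarded, the square roots of $g_i$ and $G_i^T(h)$ differ by at most $\delta\lambda_j$, so $|G_i^T(h)-g_i|\le7\delta\lambda_j^2$. An index discarded at stage $j$ has $G_i^T(h)\le9\lambda_j^2$. Hence
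\begin{equation}\label{rounding}
\sum_i|G_i^T(h)-g_i|\le28\delta\Theta_T+9\sum_j\lambda_j^2(b_j+c_j)+9m\lambda_{j_*+1}^2\le28\delta\Theta_T+C_\delta Q .
\end{equation}

\textbf{Counting:} Call the list of all answers given in stages $0,\dots,j$ a `$j$-record'. At any moment, the answers so far determine both guesses, the next query, the predictor that receives it, and whether a stage has ended. So the $j$-records arising from $h\in\cD$ form a finite set, in which no record is a proper initial segment of another. Each $j$-record determines $E_j$ and $(g_i)_{i\in E_j}$.

We assign weights to answers. For the first predictor, each nonzero answer has weight $1/(8m)$ and the answer $0$ has weight $1-1/(2m)$. For the second, the weights are $\delta^2/4$ and $1-\delta^2$. The weight $\pi$ of a record is the product of the weights of its answers. Since the five weights available at each query add up to one, the weights of all $j$-records add up to at most one.

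Using $-\log(1-x)\le2x$ for $0\le x\le1/2$, we see that the $j$-record of $h$ has $-\log\pi\le\ell_0+\dots+\ell_j$, where
\[
\ell_j:=b_j\log(8m)+1+c_j\log(4/\delta^2)+2\delta^2|E_j| .
\]
The numbers $\lambda_j^2$ decrease by a factor of four at each stage, so (\ref{budgets}) gives
\begin{equation}\label{length}
\sum_j\lambda_j^2(\ell_0+\dots+\ell_j)\le\frac43\sum_j\lambda_j^2\ell_j\le11\delta^2\Theta_T+C_\delta Q .
\end{equation}

\textbf{Averaging over the Signs:} Define
\[
\Xi_j:=\sum_{j\text{-records}}\pi\cdot\exp\Big(\frac{\delta}{\lambda_j^2}\sum_{i\in E_j}\xi_ig_i-128\delta^2|E_j|\Big).
\]
The set of records does not depend on the signs. Since $g_i\le16\lambda_j^2$ and $\cosh x\le\exp(x^2/2)$, we have $\bbE\Xi_j\le1$, and so $\bbE\log\Xi_j\le0$. Each term is at most the whole sum, and thus for every $h\in\cD$,
\[
\sum_{i\in E_j}\xi_ig_i\le128\delta\lambda_j^2|E_j|+\frac{\lambda_j^2}{\delta}\big(\ell_0+\dots+\ell_j+\log\Xi_j\big).
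\]
Summing over $j$ and using (\ref{budgets}), (\ref{rounding}) and (\ref{length}), we find
\[
\sum_i\xi_iG_i^T(h)\le(512+11+28)\delta\Theta_T+C_\delta Q+\frac1\delta\sum_j\lambda_j^2\log\Xi_j .
\]
The right side does not depend on $h$, and its last term has nonpositive mean.
\end{proof}

We now let the rows be random. If $q(n)\ge\mu_\cS(n)/\beta$ for all $n$, then (\ref{rowbound}) holds almost surely and the rows of $U$ with $q(n)=0$ vanish. Consequently, for $z,z'\in\bbC^N$,
\begin{equation}\label{isotropy}
\sum_i\bbE\,(a_iz)\overline{(a_iz')}=\langle z,z'\rangle,\qquad\sum_i\bbE|y_i-a_iz|^2\le\|f-Vz\|^2 .
\end{equation}

\subsection{Certified Supports: Proving Theorem \ref{oracle}}

In this subsection (\ref{oraclerate}) is assumed and $\beta:=1/(C_0\log(Nm/\epsilon))$. The decoder considers only those supports on which the rows actually drawn behave well.

\begin{definition}[Decoder]\label{decoder}
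A set $T\in\cS$ is `certified' if
\[
\sum_iG_i^T(h)\ge\frac1{16}\qquad\text{for all }h\in\cD\text{ with }\|h_T\|^2\ge\frac12 .
\]
For $v\in\bbC^m$, let $\|v\|_\trim$ be the smallest norm that can be obtained by deleting at most $1/(64\beta)$ entries of $v$. Given data $y'\in\bbC^m$, the decoder returns a minimizer $\tilde x$ of $\|y'-Az\|_\trim$ over all $z$ supported in a certified set. If no set is certified, it returns $0$.
\end{definition}

Certification depends on $A$ and $\cS$ only. The minimum is attained, because it is the least of finitely many least squares problems.

\begin{lemma}\label{certify}
1). If $C_0$ is large enough, each fixed $T\in\cS$ is certified with probability at least $1-\epsilon/2$.

2). If $z$ and $z'$ are each supported in a certified set, then for all $y'\in\bbC^m$,
\[
\|z-z'\|\le\sqrt{32}\,\big(\|y'-Az\|_\trim+\|y'-Az'\|_\trim\big).
\]
\end{lemma}
\begin{proof}
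1). Let $h\in\cD$ with $\|h_T\|^2\ge1/2$. The product of two nonnegative numbers is their minimum times their maximum. So (\ref{isotropy}) and Cauchy--Schwarz give
\[
\frac12\le\langle h,h_T\rangle\le\sum_i\bbE|a_ih||a_ih_T|\le\Big(\sum_i\bbE G_i^T(h)\Big)^{1/2}\big(\|h\|^2+\|h_T\|^2\big)^{1/2}.
\]
Thus $\sum_i\bbE G_i^T(h)\ge1/8$, and it is enough to show that $Z:=\sup_{h\in\cD}\sum_i(\bbE G_i^T(h)-G_i^T(h))$ is at most $1/16$.

Part 1) of Lemma \ref{standard}, applied to the matrices $a_i^*a_i$ restricted to $T$, gives $\bbE\Theta_T\le\mathrm e-1+\beta\log N\le2$. Also $0\le G_i^T\le\beta$ and $\sum_i\bbE G_i^T(h)\le1$. Part 2) of that lemma, together with Proposition \ref{signs} applied conditionally on the rows, yields
\[
\bbE Z\le2400\,\delta+2C_\delta\beta\log(24Nm)\le2400\,\delta+6C_\delta/C_0 .
\]
Choose first $\delta$ and then $C_0$ so that this is at most $1/32$. The tail bound with $x=1/32$ now gives $\bbP(Z>1/16)\le\exp(-c/\beta)$ for a universal $c>0$. This is at most $\epsilon/2$ when $C_0$ is large.

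2). Let $z\ne z'$ be supported in the certified sets $T,T'$, and put $h:=(z-z')/\|z-z'\|\in\cD$. Since $h$ is supported in $T\cup T'$, we may assume by symmetry that $\|h_T\|^2\ge1/2$. Let $X$ be the set of indices deleted in either of the two trimmed norms, so that $|X|\le1/(32\beta)$. As $G_i^T\le\beta$,
\[
\sum_{i\notin X}|a_ih|^2\ge\sum_{i\notin X}G_i^T(h)\ge\frac1{16}-\frac1{32}=\frac1{32}.
\]
The triangle inequality on the complement of $X$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oracle}]
Choose $T\in\cS$ and $x$ supported in $T$ with $\|f-Vx\|=\sigma:=\sigma_\cS(f)$, and let $\nu:=y-Ax$. We claim that
\begin{equation}\label{noise}
\bbP\big(\|\nu\|_\trim\le\sqrt2\,\sigma\big)\ge1-\epsilon/2 .
\end{equation}
If $\sigma=0$ then $\nu=0$. Otherwise put $Y_i:=\min(1,|\nu_i|^2/(128\beta\sigma^2))$. These variables are independent, and $\sum_i\bbE Y_i\le1/(128\beta)$ by (\ref{isotropy}). By Chernoff's inequality, $\sum_iY_i\le1/(64\beta)$ outside an event of probability at most $\exp(-1/(384\beta))$, which is at most $\epsilon/2$ for large $C_0$. When the bound holds we may delete all indices with $Y_i=1$, and the remaining ones satisfy $\sum|\nu_i|^2\le2\sigma^2$. This proves (\ref{noise}).

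With probability at least $1-\epsilon$, the event in (\ref{noise}) occurs and $T$ is certified. Then $x$ is a competitor in the minimization, so
\[
\|y+e-A\tilde x\|_\trim\le\|y+e-Ax\|_\trim\le\sqrt2\,\sigma+\|e\| .
\]
Part 2) of Lemma \ref{certify} gives $\|x-\tilde x\|\le16\sigma+12\|e\|$, and the error bound follows.

Finally, choose $C_1\ge1$ with $C_1\ge C_0(4+\log(2C_1))$. Since $\log(N/\epsilon)\ge1$,
\begin{equation}\label{logm}
m\le2C_1N^2\log(N/\epsilon)\quad\Rightarrow\quad C_0\log(Nm/\epsilon)\le C_1\log(N/\epsilon).
\end{equation}
As $\Lambda_\cS\le N$, this proves the last statement of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{levels}]
For $n$ in the $k$th row level, $\mu_\cS(n)\le\kappa_k:=\sum_l\mu_{k,l}s_l\le N$. Consider the scheme that makes $m_k':=\lceil C_1(N_k-N_{k-1})\kappa_k\log(N/\epsilon)\rceil$ independent uniform draws from that level, for each $k$. Its total size obeys the bound in (\ref{logm}), so Theorem \ref{oracle} applies to it.

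By (\ref{levelrate}), either the $k$th level is fully sampled or $m_k\ge m_k'$. In both cases the $m_k'$ draws can be simulated from the available rows. In the second case one generates the pattern of repetitions first, and then fills it with the available rows in random order.
\end{proof}

\subsection{The Uniform Case: Proving Theorem \ref{rip}}

Let $1/\beta:=C(\eta)(\log(3N)\log(8m)+\log(1/\epsilon))$ and $T=\{1,\dots,N\}$. Then $G_i^T(h)=|a_ih|^2\le2\beta$. Put $Z^\pm:=\sup_{h\in\cD}\pm(\|Ah\|^2-1)$, so that $\Theta_T=1+Z^+$. Take $\delta=\eta/9600$. If $C(\eta)$ is large, Lemma \ref{standard} and Proposition \ref{signs} give
\[
\bbE Z^\pm\le\frac\eta8(1+\bbE Z^+)+\frac\eta8 .
\]
Since $Z^+$ is bounded, this implies $\bbE Z^+\le1$, and then $\bbE Z^\pm\le\eta/2$. The tail bound of Lemma \ref{standard} gives $\bbP(Z^\pm>\eta)\le\exp(-c\eta^2/\beta)$, which is at most $\epsilon/2$ for large $C(\eta)$. \qed

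\section{Theoretical Limits on Subsampling}\label{limits}

The lower bounds come from showing that each dyadic frequency region must receive its own share of the samples. We need a standard packing of sparse vectors.

\begin{lemma}\label{packing}
For $1\le p\le P$ there is a set of at least $\max(8,(\mathrm eP/p)^{cp})$ unit vectors in $\bbC^P$, each with at most $p$ nonzero entries, whose mutual distances are at least $1/2$. Here $c>0$ is universal.
\end{lemma}
\begin{proof}
Take the largest of three sets. The first consists of the multiples of a coordinate vector by the eighth roots of unity. The second consists of at least $\mathrm e^{p/8}$ normalized sign vectors of length $p$ with Hamming distances at least $p/4$, given by the Gilbert--Varshamov bound. The third, for $p<P$, consists of the normalized indicators of at least $(P/(4p))^{p/2}$ sets of size $p$ with pairwise intersections smaller than $p/2$ \cite[Lem.~10.12]{FR}.
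\end{proof}

The next lemma adapts the geometric superposition argument of Do Ba, Indyk, Price \& Woodruff \cite{DIPW}, so that only the samples in a given region are counted.

\begin{lemma}\label{local}
Let $\|\cdot\|_*\ge\|\cdot\|$ be a norm on $\cH$ such that $\cE(f+g)\le\cE(f)+\|g\|_*$ for all $f,g$. Let $\Pi\subset B_1$ be finite, and let $\cC$ be a finite set of at least $8$ vectors in the span of $\Pi$, with mutual distances at least $\delta>0$ in $\cH$. Suppose that
\[
\|u\|_*\le1,\qquad\cE(u)\le\frac{\delta}{8K},\qquad\forall u\in\cC .
\]
Then every $(\cE,K)$-accurate method satisfies
\[
\bbE|\Omega\cap\Pi|\ge\frac{\log|\cC|}{6\log(1+8K/\delta)} .
\]
\end{lemma}
\begin{proof}
Put $D:=1+8K/\delta$ and fix an integer $p\ge1$. Let $X_0,\dots,X_{p-1}$ be uniform on $\cC$. Let $Z$ lie in the span of $\Pi$, with independent coefficients that are uniform on the disc of radius $\eta$ about zero. Here $\eta>0$ is independent of $p$ and so small that $\|Z\|_*\le1$ always. All these variables and the seed $\zeta$ are taken to be independent. Consider
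\[
f:=\sum_{i<p}D^{-i}X_i+D^{-p}Z,\qquad f_i:=D^i\Big(f-\sum_{i'<i}D^{-i'}X_{i'}\Big).
\]
Let $Y$ be the list of samples of $f$ in $\Omega\cap\Pi$; its other samples are zero.

We have $\|f_i-X_i\|_*\le1/(D-1)=\delta/(8K)$, and so $\cE(f_i)\le\delta/(4K)$. The samples of $f_i$ can be computed from $\zeta,Y,X_0,\dots,X_{i-1}$, and $f_i$ is independent of $\zeta$. With probability at least $2/3$, the method applied to $f_i$ returns a point within $\delta/4+\delta/8<\delta/2$ of $X_i$, which identifies $X_i$. Fano's inequality gives
\[
H(X_i\mid\zeta,Y,X_0,\dots,X_{i-1})\le\log2+\tfrac13\log|\cC|\le\tfrac23\log|\cC| .
\]
By the chain rule, the mutual information satisfies $I(X_0,\dots,X_{p-1};Y\mid\zeta)\ge\frac p3\log|\cC|$.

On the other hand $\|f\|\le2$, so each entry of $Y$ lies in a disc of radius $2$. Given $\zeta$ and the $X_i$, the entries are independent and uniform on discs of radius $\eta D^{-p}$. Comparing differential entropies, the same mutual information is at most $2\,\bbE|\Omega\cap\Pi|\cdot\log(2D^p/\eta)$. Divide by $p$ and let $p\to\infty$.
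\end{proof}

\section{Multidimensional Fourier--Wavelet Cases: Proof of Theorem \ref{waveletthm}}\label{wavelets}

Let $\phi,\psi$ be a Daubechies scaling function and wavelet, and let $\cF$ denote the Fourier transform. Then
\begin{equation}\label{decay}
|\cF\phi(\omega)|\le C|\omega|^{-1},\qquad|\cF\psi(\omega)|\le C\min(|\omega|,|\omega|^{-1}).
\end{equation}
The decay is recorded in \cite[Sec.~6.2]{JAH}. The bound near zero holds because $\psi$ has compact support and mean zero.

Let $\Phi_j$ and $\Psi_j$ be the families of $1$-periodizations of $2^{j/2}\phi(2^jx-k)$ and $2^{j/2}\psi(2^jx-k)$, for $0\le k<2^j$. The $k$th member of $\Psi_j$ has Fourier coefficients
\begin{equation}\label{coefficient}
2^{-j/2}\,\mathrm e^{-2\pi\ri kn/2^j}\,\cF\psi(2^{-j}n),\qquad n\in\bbZ,
\end{equation}
and likewise for $\Phi_j$.

\begin{definition}[Subbands]
A `subband' is a tensor product of $d$ such families. In the tensor basis, each factor is one of $\Phi_0,\Psi_0,\dots,\Psi_{J-1}$. In the separable basis, each factor is $\Phi_j$ or $\Psi_j$ for a common $j\in\{0,\dots,J-1\}$, and at least one factor is $\Psi_j$ unless $j=0$.
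\end{definition}

In either case the subbands together form an orthonormal system of $N=2^{dJ}$ functions. Their number $r$ is $(J+1)^d$ for the tensor basis and $(2^d-1)J+1$ for the separable basis.

\subsection{Summing the Coherences: The Upper Bound}

\begin{lemma}\label{count}
Suppose that the columns of $U$ are partitioned into sets $W_l$, and that $|U_{n,t}|^2=\mu_l(n)$ for all $n$ and all $t\in W_l$. Then for any model,
\[
\Lambda_\cS\le\sum_l\max_{S\in\cS}|S\cap W_l| .
\]
\end{lemma}
\begin{proof}
We have $\mu_\cS(n)\le\sum_l\mu_l(n)\max_S|S\cap W_l|$. Each column has norm one, so $\sum_n\mu_l(n)=1$.
\end{proof}

By (\ref{coefficient}) the lemma applies to the subbands. Theorem \ref{oracle} with $\epsilon=1/3$ then gives the upper bound in (\ref{waveletbounds}).

\subsection{Separating the Subbands: The Lower Bound}

\begin{lemma}\label{regions}
For each $\eta>0$ there are finite sets $\Pi_l\subset\bbZ^d$, with Fourier projections $Q_l$, such that
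\[
\|u-Q_lu\|\le\eta\|u\|,\qquad u\in\operatorname{Span}W_l .
\]
Each frequency belongs to at most $C$ of these sets, where $C$ depends only on $\eta$, $d$ and the wavelet.
\end{lemma}
\begin{proof}
Let $R\ge2$. Associate the set $\{n\in\bbZ:2^j/R\le|n|\le2^jR\}$ with $\Psi_j$, and the set $\{n\in\bbZ:|n|\le2^jR\}$ with $\Phi_j$. By (\ref{coefficient}), a function $u\in\operatorname{Span}\Psi_j$ has Fourier coefficients $\cF\psi(2^{-j}n)\,b(n)$. Here $b$ has period $2^j$, and the sum of $|b|^2$ over one period is $\|u\|^2$. The energy of $u$ outside the associated set is therefore at most
\[
\|u\|^2\sup_\omega\sum_{k\in\bbZ:\ |\omega+k|\notin[1/R,R]}|\cF\psi(\omega+k)|^2\le\frac{C'}{R}\|u\|^2,
\]
by (\ref{decay}). The same argument applies to $\Phi_j$.

Let $\Pi_l$ be the product of the sets associated with the factors of $W_l$. Applying the one-dimensional bound in each variable gives $\|u-Q_lu\|^2\le dC'R^{-1}\|u\|^2$ on $\operatorname{Span}W_l$. Choose $R$ with $dC'/R\le\eta^2$.

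In the tensor case each coordinate of a frequency $n$ lies in at most $2\log_2R+2$ of the one-dimensional sets. In the separable case, apart from the single subband with no wavelet factor, $n\in\Pi_l$ forces $2^j/R\le\|n\|_\infty\le2^jR$. This leaves at most $2\log_2R+1$ scales, with fewer than $2^d$ such subbands each. In both cases the overlap is bounded as claimed.
\end{proof}

Take $\eta=1/(32K)$, and fix $l$ with $s_l>0$. Apply Lemma \ref{packing} with $p=s_l$ and $P=|W_l|$, and use the resulting vectors as coefficients of functions $u\in\operatorname{Span}W_l$. Since $\cS$ is symmetric, every subset of $W_l$ of size $s_l$ lies in a member of $\cS$. Hence $\sigma_\cS(Q_lu)\le\eta$.

The functions $Q_lu$ have norm at most one and mutual distances at least $1/2-2\eta\ge1/4$. Lemma \ref{local}, with $\delta=1/4$ and $\|\cdot\|_*=\|\cdot\|$, shows that any $(\sigma_\cS,K)$-accurate method has
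\[
\bbE|\Omega\cap\Pi_l|\ge c(K)\,s_l\log(\mathrm e|W_l|/s_l).
\]
Summing over $l$ and using the bounded overlap proves the lower bound in (\ref{waveletbounds}).

Part (i) follows at once. In part (ii) we have $s_l=\min(s,|W_l|)$, so the upper bound is at most $Crs\log(3N)$. For the lower bound, keep the subbands all of whose scales are at least $(1-\gamma/2)J$. Each has $|W_l|\ge N^{1-\gamma/2}$, and so contributes at least $\frac\gamma2s\log N$ to the sum. There are at least $\lfloor\gamma J/2\rfloor$ of them in the separable case and $\lfloor\gamma J/2\rfloor^d$ in the tensor case. \qed

\section{Sparse Gradients: Proof of Theorem \ref{tvthm}}\label{gradients}

In this section $C_d$ denotes a constant depending only on $d$. We use the elementary bound
\begin{equation}\label{stechkin}
\sigma_p(z)_2\le(p+1)^{-1/2}\|z\|_1,\qquad p\ge0 .
\end{equation}

\subsection{From the Gradient to the Image: The Upper Bound}

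As in \cite{NW,PoonTV}, we recover the gradient first and then pass to the image through Haar wavelets. The discrete separable Haar basis consists of a constant and, for each $j=1,\dots,J$, of $2^d-1$ subbands. Each of these contains one function on every dyadic cube of side $2^j$, and these functions are translates of one another. So Lemma \ref{count} applies.

\begin{lemma}\label{haar}
There is a model $\cS$ for the Haar basis such that $\sigma_\cS(u)\le C_ds^{-1/2}\|\nabla u\|_1$ for all images $u$. It has $\Lambda_\cS\le C_ds\log N$ if $d=2$, and $\Lambda_\cS\le C_ds$ if $d\ge3$.
\end{lemma}
\begin{proof}
Every support in the model will contain the constant function. If $d=2$, allow $s$ functions from each subband. By the theorem of Cohen, DeVore, Petrushev \& Xu \cite{CDPX}, in the discrete form given in \cite{NW}, the $k$th largest nonconstant Haar coefficient of $u$ is at most $C\|\nabla u\|_1/k$. This gives the error bound, and Lemma \ref{count} gives $\Lambda_\cS\le1+3Js$.

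If $d\ge3$, allow $s_j:=\lfloor2^{-j/2}s\rfloor$ functions from each subband with cubes of side $2^j$. Then $\Lambda_\cS\le C_ds$. A Haar function on such a cube has modulus $2^{-jd/2}$ there. For some direction $i$, it changes sign under the shift by $2^{j-1}e_i$ from one half of the cube to the other. Its coefficient is therefore at most $2^{-jd/2}2^{j-1}$ times the sum of $|\nabla_iu|$ over the cube. So the coefficients in one subband have $\ell^1$ norm at most $2^{-j(d-2)/2}\|\nabla u\|_1$, and (\ref{stechkin}) gives
\[
\sigma_\cS(u)^2\le2^d\sum_{j\ge1}\frac{2^{-j(d-2)}}{s_j+1}\|\nabla u\|_1^2\le\frac{2^d}{s}\sum_{j\ge1}2^{-j/2}\,\|\nabla u\|_1^2 .\qedhere
\]
\end{proof}

Put $\sigma:=\sigma_s(\nabla f)_1$. We apply Theorem \ref{oracle} a total of $d+1$ times, with independent samples and $\epsilon=1/(3d+3)$.

The Fourier coefficients of $\nabla_if$ are known multiples of those of $f$. For the pixel basis and the model of all sets of size at most $2s$, we have $\Lambda_\cS\le2s$. So $C_ds\log N$ samples give $2s$-sparse images $g_1,\dots,g_d$ with
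\[
\|\nabla_if-g_i\|\le17\,\sigma_{2s}(\nabla_if)_2\le17s^{-1/2}\sigma .
\]
The support of $g_i$ and the $s$ largest entries of $\nabla_if$ together occupy at most $3s$ pixels. Hence
\[
\|\nabla_if-g_i\|_1\le\sqrt{3s}\,\|\nabla_if-g_i\|+\sigma\le31\sigma .
\]
Let $f'$ minimize $\sum_i\|\nabla_if'-g_i\|_1$. Then $u:=f-f'$ has $\|\nabla u\|_1\le62d\sigma$.

The last set of frequencies is drawn for the model of Lemma \ref{haar}. It is independent of $u$, and the samples of $u$ can be computed from those of $f$. Theorem \ref{oracle} gives $\tilde u$ with $\|u-\tilde u\|\le C_ds^{-1/2}\sigma$. So $\tilde f:=f'+\tilde u$ has the required accuracy with probability at least $2/3$. The number of samples is at most $C_d(s+\Lambda_\cS)\log N$, as claimed.

\subsection{Modulated Fej\'er Kernels: The Lower Bound}

Let $M\le L/4$ be a power of two, and let $F_M(\omega):=\sum_{|n|<M}(1-|n|/M)\mathrm e^{2\pi\ri n\omega}\ge0$ be the Fej\'er kernel. For $z$ indexed by $\bbZ_M^d$ define
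\[
\varphi(x):=(LM)^{-d/2}\,\mathrm e^{6\pi\ri Mx_1/L}\prod_{i=1}^dF_M(x_i/L),\qquad u_z:=\sum_kz_k\,\varphi(\cdot-kL/M).
\]
The spectrum of $u_z$ lies in $\Pi_M:=\{n\in\bbZ_L^d:2M<n_1<4M\}$. These sets are disjoint for different $M$.

In each residue class modulo $M$, the squares of the coefficients of $F_M$ add up to a number in $[1/2,1]$. Parseval's identity therefore gives
\begin{equation}\label{riesz}
2^{-d/2}\|z\|\le\|u_z\|\le\|z\| .
\end{equation}
Apart from the normalization, $\varphi$ is a product of $d$ trigonometric polynomials $P$, each of degree less than $4M$ and with $|P|=F_M$. They satisfy $\sum_{x\in\bbZ_L}|P(x/L)|=L$. By Bernstein's inequality they also satisfy $\int_0^1|P'|\le8\pi M$. It follows that
\begin{equation}\label{variation}
\|\nabla u_z\|_1\le8\pi d\,(L/M)^{d/2-1}\|z\|_1 .
\end{equation}

If $d=2$, consider all $M$ with $L^{1-\gamma/2}\le M\le L/4$. If $d\ge3$, consider only $M=L/4$. By increasing $s_0$ we may assume that $N$ is large. Then in both cases $M^d\ge N^{1-\gamma/2}$, and the factor in (\ref{variation}) is at most some $C_d\ge1$.

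Put $\delta:=2^{-d/2-1}$ and $p:=\lfloor s\delta^2/(8KC_d)^2\rfloor$, which is comparable to $s$ when $s\ge s_0$. Let $z$ run through the set of Lemma \ref{packing} with $P=M^d$. By (\ref{riesz}) and (\ref{variation}), the images $u_z$ have norm at most one, mutual distances at least $\delta$, and
\[
\cE_s(u_z)\le s^{-1/2}\|\nabla u_z\|_1\le C_d\sqrt{p/s}\le\delta/(8K).
\]
Lemma \ref{local}, with $\|u\|_*:=\max(\|u\|,s^{-1/2}\|\nabla u\|_1)$, gives $\bbE|\Omega\cap\Pi_M|\ge c\,s\log N$, where $c>0$ depends only on $d,K,\gamma$. This is the lower bound for $d\ge3$. For $d=2$ there are at least $\gamma J/4$ values of $M$, and summing over them gives the second logarithm. \qed

\section{Fast Decoding \& Sampling in Blocks}\label{fast}

We finish with a simpler decoder that uses fresh samples in each iteration. It combines model-based iterative thresholding \cite{BCDH} with the coordinatewise medians used in sparse Fourier algorithms such as \cite{NSW}. It also allows rows to be acquired in blocks, for instance along lines in frequency space, as in \cite{BBW,ABB}.

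Partition the rows of $U$ into finite blocks $\Delta$. Let $P_\Delta$ and $P_S$ denote coordinate projections, and put
\[
\mu_\cS(\Delta):=\max_{S\in\cS}\|P_\Delta UP_S\|^2,
\]
using the operator norm. A `batch' is a list of independent random blocks $\Delta_i$ whose intensity satisfies $q(\Delta)\ge128\,\mu_\cS(\Delta)$.

Let $Y:=(\langle f,\rho(n)\rangle)_n$ and start from $w=0$. One iteration draws $B$ new independent batches with the same distribution, and computes from each of them
\[
g:=w+\sum_iq(\Delta_i)^{-1}U^*P_{\Delta_i}(Y-Uw).
\]
It forms the coordinatewise median $\bar g$ of these vectors, treating real and imaginary parts separately. It then replaces $w$ by a nearest point of $\Sigma_\cS$ to $\bar g$. For sparsity in levels, this last step keeps the $s_l$ largest entries in each level.

\begin{proposition}
Let $p\ge1$ and $B\ge8\log(2Np/\epsilon)$. For each $f\in\cH$, with probability at least $1-\epsilon$, the result of $p$ iterations satisfies
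\[
\|f-Vw\|\le6\,\sigma_\cS(f)+2^{-p}\|f\| .
\]
\end{proposition}
\begin{proof}
Let $z:=U^*Y=V^*f$ and $\sigma:=\sigma_\cS(f)$. Choose $T\in\cS$ such that $x:=z_T$ satisfies $\|f-Vx\|=\sigma$. Then $\|z-x\|\le\sigma$ and $\|x\|\le\|f\|$. Conditionally on $w$ we have $\bbE g=z$, and for each $S\in\cS$,
\[
\sum_{t\in S}\operatorname{Var}g_t\le\sum_{\Delta:\,q(\Delta)>0}\frac{\|P_SU^*P_\Delta(Y-Uw)\|^2}{q(\Delta)}\le\frac{\|Y-Uw\|^2}{128}\le\frac{(\sigma+\|x-w\|)^2}{128}.
\]
By the inequalities of Chebyshev and Hoeffding, $|\bar g_t-z_t|^2\le4\operatorname{Var}g_t$ for all $t$, except with probability at most $2N\mathrm e^{-B/8}\le\epsilon/p$.

Suppose that this holds. Let the new iterate $w'$ be supported in $T'\in\cS$, and put $X:=T\cup T'$. Since $w'$ is at least as close to $\bar g$ as $x$ is, it is also at least as close to $\bar g_X$. Therefore
\[
\|w'-x\|\le2\|\bar g_X-x\|\le2\sigma+2\|(\bar g-z)_X\|\le2\sigma+\tfrac12(\sigma+\|x-w\|).
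\]
After $p$ iterations, $\|w-x\|\le5\sigma+2^{-p}\|f\|$.
\end{proof}

This decoder exceeds the oracle rate by the factor $p$, the number of bits of accuracy required. We do not know whether that factor can be removed for blocks, or whether the rate of Corollary \ref{levels} can always be attained in polynomial time.

\end{document}
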